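# The exact Gevrey index of a wave equation with irregular propagation speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical Gevrey index of $\partial_t^2u+\mu\mathcal Lu=f$ for every nonnegative measure $\mu$ on a time interval. The index is given by two explicit functionals of the coefficient. No regularity, boundedness or strict positivity is assumed. We also show that the very weak solutions of Ruzhansky and Tokmagambetov converge to genuine solutions. Consequences include the exact index for Cantor-type coefficients and a sharp converse to the Colombini–De Giorgi–Spagnolo theorem. In particular, a bounded speed that causes no loss of derivatives must lie in $B^{1/2}_{2,\infty}$.

## 1. Introduction

### 1.1. Setting

Let $\mathcal L\ge0$ be a self-adjoint operator on a Hilbert space. This includes the operators of [RT], since an operator with nonnegative eigenvalues and a Riesz basis of eigenvectors is self-adjoint for an equivalent inner product. We study
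$$\partial_t^2u+\mu\,\mathcal Lu=f\quad\text{on }[0,T],\qquad u(0)=u_0,\quad \partial_tu(0)=u_1. \tag{1}$$
The coefficient is a nonnegative distribution supported in $[0,T]$, that is, a finite measure
$$\mu=a(t)\,dt+\mu_{\rm sing}\ge0 .$$
We assume it has no atoms at $0$ or $T$. An atom at $T$ would not affect $u$, and one at $0$ would only change $u_1$.

For $s\ge1$ and $r\in\mathbb R$, let $E_{s,r}$ be the Hilbert space with norm $\|\exp(r\mathcal L^{1/(2s)})u\|$. The Gevrey spaces are $\gamma^s=\bigcup_{r>0}E_{s,r}$ and $\gamma^{(s)}=\bigcap_{r>0}E_{s,r}$. Their duals are the ultradistribution spaces $\bigcap_{r<0}E_{s,r}$ and $\bigcup_{r<0}E_{s,r}$.

As in the theory of Krein strings [KK], a *solution* is a function $u\in C([0,T];E_{1,r})$, for some $r$, such that
$$u(t)=u_0+tu_1-\int_{[0,t]}(t-t')\mathcal Lu(t')\,d\mu(t')+\int_0^t(t-t')f(t')\,dt'. \tag{2}$$
For $\nu>0$, let $\Gamma(\nu)$ be the least number such that all scalar solutions of $w''+\nu^2\mu w=0$ satisfy
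$$\nu^2|w(t)|^2+|w'(t\pm)|^2\le e^{2\Gamma(\nu)}\big(\nu^2|w(0)|^2+|w'(0)|^2\big),\qquad 0\le t\le T.$$

### 1.2. Previous results

- Colombini, De Giorgi and Spagnolo [CDS] proved analytic well-posedness for $0\le a\in L^1$. For $a\in C^\alpha$ with $a\ge a_0>0$ they proved Gevrey well-posedness when $s<1/(1-\alpha)$.
- Colombini, Jannelli and Spagnolo [CJS] obtained $s<1+\alpha/2$ for $0\le a\in C^\alpha$. These Hölder thresholds are optimal for the classes; see also [GG1]. They do not determine the threshold of a given coefficient.
- Ruzhansky and Tokmagambetov [RT] proved the corresponding results for operators with discrete spectrum. For measures $\mu$ they constructed, following [GR], *very weak solutions*. These are moderate nets of solutions of mollified equations, shown there to converge when the coefficient is regular. Limits for jump coefficients are studied in [DHO, DGL].
- Tarama [Ta] gave sufficient conditions of integral Zygmund type. Ghisi and Gobbino [GG2] recently unified much of the strictly hyperbolic theory. They also constructed speeds with no derivative loss that lie outside $W^{r,1}$ for every $r>1/2$, and raised the question of the regularity thresholds separating good and bad speeds.

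These results are sufficient conditions and counterexamples. To my knowledge, no formula for the critical index of an arbitrary coefficient was known, even for positive Hölder functions.

### 1.3. New results

Put $\tau(t)=\int_0^t\sqrt a$, $L=\tau(T)$ and $X=T+\mu([0,T])$. For an interval $I\subset[0,T]$ put
$$\tau(I)=\int_I\sqrt a\,dt,\qquad \Delta(I)=\sqrt{|I|\,\mu(I)}-\tau(I)\ge0 .$$
The **roughness** of $\mu$ at frequency $\nu$ is
$$K(\nu)=\sup\sum_j\min\{1,\nu\Delta(I_j)\}, \tag{3}$$
where the supremum is over finite families of disjoint intervals with $\nu\tau(I_j)\le\pi$.

For a finite sequence $Z=(Z_k)$ in a metric space, define its truncated quadratic variation by
$$W(Z)=\max_{k_0<k_1<\cdots}\ \sum_j\min\{1,\operatorname{dist}(Z_{k_j},Z_{k_{j+1}})^2\}.$$
Let $n=\lfloor\nu L/\pi\rfloor$ and $t_k=\min\{t:\nu\tau(t)=k\pi\}$ for $0\le k\le n$. The **resonance** of $\mu$ at frequency $\nu$ is
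$$R(\nu)=W(S_0,\dots,S_n),\qquad S_k=\nu\int_0^{t_k}e^{2i\nu\tau(t)}\sqrt{a(t)}\,\log a(t)\,dt. \tag{4}$$
The integrand is taken to be $0$ where $a=0$. Neither $K$ nor $R$ involves solving a differential equation, and both are at most $\nu X$.

Finally, let
$$\lambda=1+\log(1+\nu X),\qquad \widetilde\Gamma(\nu)=\int_1^\infty\sup_{0<\xi\le r\nu}\Gamma(\xi)\,\frac{dr}{r^2}.$$

**Theorem 1.** There is an absolute constant $C$ such that, for every $\mu$ and every $\nu>0$,
$$\Gamma(\nu)\le C\Big(\lambda+\lambda^2R(\nu)+\lambda^4\sup_{0<y\le\nu}K(y)\Big), \tag{5}$$
$$K(\nu)\le C\widetilde\Gamma(\nu),\qquad R(\nu)\le C\big(1+\lambda^4\widetilde\Gamma(\nu)\big). \tag{6}$$

Write $\operatorname{ord}\Phi=\inf\{\vartheta\ge0:\Phi(\nu)=O(\nu^\vartheta)\text{ as }\nu\to\infty\}$, and set
$$\theta(\mu)=\max\{\operatorname{ord}K,\operatorname{ord}R\}\in[0,1],\qquad s_*=1/\theta(\mu)\in[1,\infty].$$

**Theorem 2 (exact index).** We have $\operatorname{ord}\Gamma=\theta(\mu)$. Moreover:

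(i) Let $s=1$ or $1<s<s_*$, and let $r'<r$. For $u_0,u_1\in E_{s,r}$ and $f\in L^1(0,T;E_{s,r})$, problem (1) has a unique solution. It lies in $\operatorname{Lip}([0,T];E_{s,r'})$ and depends continuously on the data. Thus (1) is well posed in $\gamma^s$, in $\gamma^{(s)}$ and in their duals.

(ii) Suppose that, for some $D>0$, every interval of length $D$ in $[0,\infty)$ meets the spectrum of $\sqrt{\mathcal L}$. If $s>s_*$, there are $u_0,u_1\in\gamma^{(s)}$ whose solution with $f=0$ is not bounded in $E_{s,r}$ for any $r\in\mathbb R$.

(iii) Let $u_0,u_1\in E_{1,r}$ and $f_\varepsilon\to f$ in $L^1(0,T;E_{1,r})$. Extend $\mu$ to a nonnegative Radon measure on $\mathbb R$. Let $u_\varepsilon$ solve (1) with source $f_\varepsilon$ and coefficient $\mu*\psi_\varepsilon$, where $\psi$ is any Friedrichs mollifier. Then $u_\varepsilon\to u$ in $C([0,T];E_{1,r'})$ for all $r'<r$.

The spectral hypothesis in (ii) holds for the Landau Hamiltonian, the harmonic oscillator, and the Laplacian on Euclidean space or a closed manifold.

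Cases (I.2)–(I.4) of [RT] give lower bounds for $s_*$; Theorem 2 gives its value. In cases (II.1)–(II.2), part (iii) shows that the very weak solution has a limit independent of the mollifier and of its scale. Parts (i) and (ii) give the regularity of that limit.

**Corollary 3 (well-posedness forces regularity).**

(a) For every $\mu$, $\operatorname{ord}K\le\theta(\mu)\le\frac12(1+\operatorname{ord}K)$. Hence $s_*>1$ if and only if $\operatorname{ord}K<1$.

(b) If $\mu=c(t)^2dt$ with $0\le c\le A$ and $A\ge1$, then
$$\int_0^{T-h}|c(t+h)-c(t)|^2dt\le CA^2h\,\widetilde\Gamma(1/h),\qquad 0<h<T.$$
So $c\in H^r(0,T)$ for all $r<\frac12(1-1/s_*)$. If $\Gamma$ is bounded, then $c\in B^{1/2}_{2,\infty}$.

(c) If $\mu=a\,dt$ with $0\le a\in L^\infty$, then $s_*>1$ if and only if $a\in H^r(0,T)$ for some $r>0$.

By (b), a bounded speed with finite derivative loss, meaning $\Gamma=O(\log\nu)$, lies in $W^{r,1}$ for every $r<1/2$. The exponent $1/2$ reached by the examples of [GG2] therefore cannot be lowered.

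**Corollary 4 (singular coefficients).** Let $0\le a\in L^1$ and $0<d<1$. Let $m\neq0$ be a measure on $[0,T]$ with $m([t-h,t+h])\asymp h^d$ for $t\in\operatorname{supp}m$ and $0<h\le T$. Then
$$\theta(a\,dt+m)=\max\Big\{\theta(a\,dt),\frac{2d}{1+d}\Big\}.$$
For a nonnegative constant plus the middle-third Cantor measure, $s_*=\log6/\log4$.

**Corollary 5 (smoothness does not determine the index).** Let $0<\alpha<1$ and $\beta(x)=\sum_{j\ge0}2^{-j\alpha}\cos(2^jx)$. Define a positive $C^\alpha$ coefficient by
$$a=e^{\beta(\varphi(\tau))},\qquad t=\int_0^\tau e^{-\beta(\varphi(x))/2}dx,\qquad 0\le\tau\le2\pi.$$
If $\varphi(\tau)=\tau$, then $\theta=1-\alpha$. If $\varphi(\tau)=\tau/2+\tau^2/(4\pi)$, then $\theta=\max\{0,1-2\alpha\}$.

These two coefficients differ only by composition with a $C^2$ diffeomorphism. They show that both bounds in Corollary 3(a), and the exponent in 3(b), are optimal.

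**Scope.** Because of the logarithmic factors, Theorem 1 does not in general decide the endpoint $s=s_*>1$, and it does not characterize finite derivative loss. Our sources are integrable in time, whereas [RT] also allows distributional sources.

**Borrowed ideas.** Lemma 6 is the classical energy estimate, together with the upper bound in the Krein–de Branges type formula. Lemma 7 is a truncated form of the entropy estimate of Bessonov and Denisov [BD]. Lemma 11 is a discrete endpoint version of the comparison between a path and its development in a group [Ly, OSTTW], based on L. C. Young's point-removal argument. All three are proved below.

## 2. Preliminaries

We use three classical facts about an entire function $\phi$ of exponential type at most $b$.

**(E1)** [Bo, §6.5] For $y>0$,
$$\log|\phi(\xi+iy)|\le by+\frac1\pi\int_{\mathbb R}\frac{y\log^+|\phi(\zeta)|}{(\zeta-\xi)^2+y^2}\,d\zeta.$$

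**(E2)** (Bernstein; [Bo, §11.1]) $\sup_{\mathbb R}|\phi'|\le b\sup_{\mathbb R}|\phi|$.

**(E3)** (Duffin–Schaeffer; [DS], [Bo, §10.5]) Let $(\nu_j)_{j\in\mathbb Z}$ be a separated real sequence with $\sup_j|\nu_j-jh|<\infty$. If $b<\pi/h$ and $\phi$ is bounded on this sequence, then $\phi$ is bounded on $\mathbb R$.

### The first-order system

Map $[0,X]$ onto $[0,T]$ by sending the fibre $[t+\mu([0,t)),\,t+\mu([0,t])]$ to $t$. We identify functions and intervals on $[0,T]$ with their pullbacks.

Let $p$ and $q$ be the densities of $dt$ and $\mu$ with respect to $dt+\mu$. The measures $p\,dx$, $q\,dx$ and $\sqrt{pq}\,dx$ push forward to $dt$, $\mu$ and $\sqrt a\,dt$. Also $q/p=a$ almost everywhere on $\{p>0\}$. Put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H=\begin{pmatrix}q&0\\0&p\end{pmatrix},$$
and define $U(x,z)$ by
$$\partial_xU=zJHU,\qquad U(0,z)=\mathbf 1 .$$
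Then $U$ is entire in $z$, $\det U=1$, and $U(x,-z)=\sigma U(x,z)\sigma$.

The matrix $U(x,\nu)$ propagates the vector $(w,w'/\nu)$. On the fibre of an atom it interpolates affinely between the two one-sided limits. Hence
$$\Gamma(\nu)=\max_x\log\|U(x,\pm\nu)\|.$$

**Lemma 6.** Let $c>0$ be Lipschitz on $[0,T]$, and put $C_c=\max|\log c|+\frac12\int_0^T|c'|/c\,dt$. For $x'\le x$,
$$\log\|U(x,z)U(x',z)^{-1}\|\le C_c+\frac{|z|}2\int_{x'}^x\Big(cp+\frac qc\Big). \tag{7}$$
For real $z$ the integrand may be replaced by $|cp-q/c|$. With $\mathcal A(c)=\frac12\big(\int c\,dt+\int c^{-1}d\mu\big)$ we have
$$\Gamma(\nu)\le C_c+\nu\sqrt{\mathcal A(c)^2-L^2},\qquad \inf_c\mathcal A(c)=L. \tag{8}$$
Consequently $\Gamma(\nu)=o(\nu)$, and $U(x,z)U(x',z)^{-1}$ has exponential type at most $\int_{x'}^x\sqrt{pq}$.

*Proof.* For a solution $(w,v)$ of the system put $E=c|w|^2+|v|^2/c$. Then
$$E_x=\frac{c_x}c\Big(c|w|^2-\frac{|v|^2}c\Big)+2cp\operatorname{Re}(zv\bar w)-\frac{2q}c\operatorname{Re}(zw\bar v).$$
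Since $2|w||v|\le E$, Gronwall's lemma gives both forms of (7). The first part of (8) follows from $|cp-q/c|^2=(cp+q/c)^2-4pq$ and Cauchy–Schwarz.

We always have $\frac12(cp+q/c)\ge\sqrt{pq}$. For $c=\sqrt{(q+\delta)/(p+\delta)}$ the left side is at most $\sqrt{(p+\delta)(q+\delta)}$. Approximate this $c$ in $L^1(dt+\mu)$ by Lipschitz functions with the same positive bounds, and let $\delta\to0$. Then $\frac12(cp+q/c)\to\sqrt{pq}$ in $L^1(dx)$, which proves the remaining claims. ∎

### The hyperbolic plane

Let $\mathcal P$ be the set of real positive definite $2\times2$ matrices of determinant one, with the metric
$$\operatorname{dist}(P,P')=\min\{r:e^{-r}P\le P'\le e^rP\}.$$
This metric is invariant under $P\mapsto g^TPg$ for $g\in SL_2(\mathbb R)$. Diagonalization gives
$$\cosh\operatorname{dist}(P,P')=\tfrac12\operatorname{tr}(P^{-1}P'),\qquad \sqrt{\det A}=\inf_{P\in\mathcal P}\tfrac12\operatorname{tr}(P^{-1}A)\quad(A\ge0). \tag{9}$$

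Since $\min\{1,\operatorname{dist}\}$ is a metric, in any metric space we have
$$W(Z)\le3W(Z')+6\sum_k\min\{1,\operatorname{dist}(Z_k,Z_k')^2\}. \tag{10}$$
In a normed space we also have $W(Z\pm Z')\le2W(Z)+2W(Z')$.

## 3. What a growth bound implies

For real $\xi$ put $H_\xi(x)=U(x,\xi)^TH(x)U(x,\xi)$ and
$$\Delta_\xi(I)=\Big(\det\int_IH_\xi\,dx\Big)^{1/2}-\tau(I).$$
Since $\det H_\xi=pq$, (9) shows that $\Delta_\xi\ge0$. Define $K_\xi$ by (3) with $\Delta_\xi$ in place of $\Delta$. Note that $K_0=K$.

**Lemma 7.** If $0\le\xi\le\nu$ and $0<y\le\nu$, then $K_\xi(y)\le C\widetilde\Gamma(\nu)$.

*Proof.* Primes denote $x$-derivatives. Let
$$Y=U(x,\xi+iy)(1,-i)^T,\qquad Z=U(x,\xi)^{-1}Y.$$
From $U^{-1}J=JU^T$ we get $Z'=iyJH_\xi Z$.

Write $ZZ^*=\Pi+iQJ$, where $\Pi\ge0$ is real and $Q=\operatorname{Im}(Z_1\bar Z_2)=\operatorname{Im}(Y_1\bar Y_2)$. Then $\det\Pi=Q^2$ and $Q(0)=1$. The real and imaginary parts of
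$$(ZZ^*)'=iy\,(JH_\xi ZZ^*+ZZ^*H_\xi J)$$
give
$$\Pi'=-2yQ\,JH_\xi J,\qquad Q'=y\operatorname{tr}(H_\xi\Pi)\ge0 .$$
Put $N=J^T\Pi J/Q=(\Pi/Q)^{-1}\in\mathcal P$ and $h=Q'/Q$. These equations become
$$N'+hN=2yH_\xi,\qquad h=y\operatorname{tr}(N^{-1}H_\xi)\ge2y\sqrt{pq}. \tag{11}$$

Consider the nonnegative measure $d\mathcal E=(h-2y\sqrt{pq})\,dx$. Since $Q\le|Y|^2/2$, its total mass satisfies
$$\mathcal E([0,X])=\log Q(X)-2yL\le2\big(\log\|U(X,\xi+iy)\|-yL\big).$$
By Lemma 6, (E1) applies with $b=L$ to $\langle U(X,z)v,v'\rangle$ for all unit vectors $v,v'$. Hence
$$\mathcal E([0,X])\le\frac2\pi\int_{\mathbb R}\frac{y\,\Gamma(|\zeta|)}{(\zeta-\xi)^2+y^2}\,d\zeta\le C\widetilde\Gamma(\nu).$$
The last inequality follows by splitting the integral at $|\zeta|=2\nu$.

It remains to prove that $\min\{1,y\Delta_\xi(I)\}\le C\mathcal E(I)$ whenever $y\tau(I)\le\pi$. We may assume that $\epsilon:=\mathcal E(I)\le1$. Then $\int_Ih=\epsilon+2y\tau(I)\le1+2\pi$.

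The matrix $2yN^{-1/2}H_\xi N^{-1/2}$ has trace $2h$ and determinant $4y^2pq$. By (11), $N^{-1/2}N'N^{-1/2}$ therefore has eigenvalues $\pm\sqrt{h^2-4y^2pq}$. So the diameter of $N(I)$ in $\mathcal P$ is at most
$$\int_I\sqrt{h^2-4y^2pq}\le\Big(2\epsilon\int_Ih\Big)^{1/2}\le C\sqrt\epsilon .$$
Let $N_0$ be the value of $N$ at the left end of $I$, and put $\phi=\frac12\operatorname{tr}(N_0^{-1}N)$. By (9), $1\le\phi\le1+C\epsilon$ on $I$. Using (9) and (11),
$$2y\Big(\det\int_IH_\xi\Big)^{1/2}\le y\int_I\operatorname{tr}(N_0^{-1}H_\xi)=\int_I(\phi'+h\phi)\le2y\tau(I)+C\epsilon .$$
This is the required bound. ∎

Fix $\nu$, and divide $[0,T]$ into the **cells**
$$I_k=[t_k,t_{k+1})\quad(0\le k<n),\qquad I_n=[t_n,T].$$
Thus $\nu\tau(I_k)=\pi$ for $k<n$, and $\nu\tau(I_n)<\pi$. When $\tau(I)>0$, let $\Theta_\xi(I)\in\mathcal P$ be the matrix $\int_IH_\xi$ normalized to have determinant one.

**Lemma 8.** For real $\xi$ and $n\ge1$,
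$$W\big((\Theta_\xi(I_k))_{k<n}\big)\le C\lambda^2\sup_{0<y\le\nu}K_\xi(y).$$

*Proof.* Let $I'\subset I$ with $\tau(I')>0$, and put $r=\operatorname{dist}(\Theta_\xi(I),\Theta_\xi(I'))$. Splitting the following integral over $I'$ and $I\setminus I'$ and using (9), we get
$$\tau(I)+\Delta_\xi(I)=\tfrac12\int_I\operatorname{tr}\big(\Theta_\xi(I)^{-1}H_\xi\big)\ge\tau(I')\cosh r+\tau(I)-\tau(I').$$
Hence
$$r^2\le2\Delta_\xi(I)/\tau(I'). \tag{12}$$

Build a binary tree with root $I_0\cup\dots\cup I_{n-1}$, splitting each block of $M\ge2$ consecutive cells into blocks of $\lfloor M/2\rfloor$ and $\lceil M/2\rceil$ cells. The tree has height $O(\lambda)$. Give the edge joining $I$ to its child $I'$ the length $\min\{1,r\}$.

Blocks at depth $m$ contain $\lfloor n2^{-m}\rfloor$ or $\lceil n2^{-m}\rceil$ cells. Put $y_m=\nu/\lceil n2^{-m}\rceil$. Each such block satisfies $y_m\tau(I)\le\pi$, and its children satisfy $y_m\tau(I')\ge\pi/6$. By (12), the squared lengths of the edges from depth $m$ to depth $m+1$ sum to at most $8K_\xi(y_m)$.

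Given $k_0<k_1<\cdots$, join each consecutive pair of leaves by its path in the tree. Each path has $O(\lambda)$ edges. Each edge is used at most twice, because an increasing sequence enters and leaves a block at most once. The triangle inequality, Cauchy–Schwarz and summation over $m$ finish the proof. ∎

## 4. Propagation across one cell

In this section $U(x)=U(x,\nu)$. Let $\kappa_k$ be the largest number of disjoint intervals $I\subset I_k$ with $\nu\Delta(I)\ge1$. By (3), $\sum_{k\le n}\kappa_k\le K(\nu)$.

**Lemma 9.** If $x'\le x$ lie in the closure of the pullback of $I_k$, where $k\le n$, then
$$\log\|U(x)U(x')^{-1}\|\le C\lambda(1+\kappa_k).$$

*Proof.* Call an interval $I$ *short* if $\nu\sqrt{|I|\mu(I)}\le\pi+1$. Single points are short.

For a short interval put $A=\nu|I|$ and $B=\nu\mu(I)$. Apply (7) with the constant $c=(1+B)/(1+A)$. Since $|\log c|\le\lambda$ and $cA+B/c\le2(1+AB)$, propagation over any part of $I$ has logarithmic norm at most $C\lambda$.

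Set $s_0=t_k$. While $s_j<\sup I_k$, let $s_{j+1}\le\sup I_k$ be the largest point for which $(s_j,s_{j+1})$ is short. This point exists and exceeds $s_j$. If $s_{j+2}$ is defined, then $(s_j,s_{j+2})$ is not short, so $\nu\Delta((s_j,s_{j+2}))>1$.

The process therefore stops after at most $2\kappa_k+1$ steps. Thus $I_k$ is covered by $O(1+\kappa_k)$ short intervals and points. ∎

For $k<n$, let $x_k$ be the left end of the pullback of $I_k$. Define
$$\delta_k=\nu\Delta(I_k),\qquad b_k=\tfrac14\log\frac{\mu(I_k)}{|I_k|},\qquad B_k=e^{b_k\sigma},\qquad g_k=(-1)^kB_kU(x_k).$$
The numbers $\nu|I_k|$ and $\nu\mu(I_k)$ are at most $\nu X$ and their product is at least $\pi^2$. Hence $|b_k|\le\lambda$. Also $\Theta_0(I_k)=B_k^2$.

For $\zeta\in\mathbb C$ put
$$\iota(\zeta)=\tfrac12(\operatorname{Re}\zeta\;J\sigma+\operatorname{Im}\zeta\;\sigma).$$
This is a real symmetric matrix of norm $|\zeta|/2$.

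**Lemma 10.** If $k<n$ and $\delta_k\le1$, then
$$-B_kU(x_{k+1})U(x_k)^{-1}B_k^{-1}=\mathbf 1+\iota(S_{k+1}-S_k)+O(\delta_k), \tag{13}$$
$$|S_{k+1}-S_k|\le C\sqrt{\delta_k},\qquad \operatorname{dist}\big(\Theta_\nu(I_k),g_k^Tg_k\big)\le C\sqrt{\delta_k}. \tag{14}$$

*Proof.* Put $c=e^{2b_k}$ and $\delta=\delta_k$. Define real functions $r_1\ge0$ and $r_2$ by
$$\widehat H:=B_k^{-1}HB_k^{-1}=\operatorname{diag}(q/c,\,cp)=(\sqrt{pq}+r_1)\mathbf 1+r_2\sigma .$$
The choice of $c$ gives $\nu\int_{I_k}r_1=\delta$. Since $r_2^2=r_1(r_1+2\sqrt{pq})$, we also have
$$\nu\int_{I_k}|r_2|\le\sqrt{\delta(\delta+2\pi)}.$$

Let $\ell=\log(\sqrt a/c)$ where $pq>0$, and $\ell=0$ elsewhere. Where $pq>0$,
$$r_1=\sqrt{pq}\,(\cosh\ell-1),\qquad r_2=\sqrt{pq}\,\sinh\ell.$$
Elsewhere $|r_2|=r_1$. The inequality $|\sinh\ell-\ell|\le\cosh\ell-1$ therefore gives
$$|r_2-\sqrt{pq}\,\ell|\le r_1. \tag{15}$$

Put $\phi=\nu\tau-k\pi$, and define $V$ by
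$$B_kU(x)U(x_k)^{-1}B_k^{-1}=e^{\phi J}V(x).$$
Because $\sigma J=-J\sigma$,
$$V'=\nu\big(r_1J+r_2\,e^{-2\nu\tau J}J\sigma\big)V,\qquad V(x_k)=\mathbf 1.$$
Thus $V=\mathbf 1+O(\sqrt\delta)$ on the cell. Inserting this into the integral equation for $V$ and using (15), we obtain
$$V(x_{k+1})=\mathbf 1+\nu\int_{I_k}\sqrt{pq}\,\ell\,e^{-2\nu\tau J}J\sigma\,dx+O(\delta),$$
and the integral term is $O(\sqrt\delta)$.

The function $e^{-2\nu\tau J}$ has integral zero over the cell with respect to $d\tau$. We may therefore replace $\ell$ by $\frac12\log a$, and the integral term equals $\iota(S_{k+1}-S_k)$. Since $e^{\pi J}=-\mathbf 1$, this proves (13) and the first part of (14).

Finally, $\nu\int_{I_k}H_\nu=g_k^TMg_k$, where
$$M=\nu\int_{I_k}V^Te^{-\phi J}\widehat He^{\phi J}V\,dx=\pi\mathbf 1+O(\sqrt\delta).$$
Since $\Delta_\nu\ge0$, we have $\det M\ge\pi^2$. Hence $\|M/\sqrt{\det M}\|\le1+C\sqrt\delta$, which is the second part of (14). ∎

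## 5. Comparing products with sums

**Lemma 11.** Let $g_0,\dots,g_N\in SL_2(\mathbb R)$ and $P_k=g_k^Tg_k\in\mathcal P$. Let $F_0,\dots,F_N$ be real symmetric matrices, with distances measured in operator norm. Let $\epsilon_0,\dots,\epsilon_{N-1}\in[0,1]$ and $\lambda\ge1+\log(1+N)$. Suppose that, whenever $\epsilon_k<1$,
$$\|g_{k+1}g_k^{-1}-\mathbf 1-(F_{k+1}-F_k)\|\le C_0\epsilon_k,\qquad \|F_{k+1}-F_k\|\le C_0\sqrt{\epsilon_k}.$$
Then, with $\epsilon=\sum_k\epsilon_k$ and $C$ depending only on $C_0$,
$$W(F)\le C\big(1+\lambda^2(W(P)+\epsilon)\big), \tag{16}$$
$$\max_l\log\|g_lg_0^{-1}\|\le C\big(1+\lambda^2(W(F)+\epsilon)\big)+\sum_{k:\,\epsilon_k=1}\log\|g_{k+1}g_k^{-1}\|. \tag{17}$$

*Proof.* Let $Z$ be either $F$ or $P$, and set
$$\Phi(i,j)=W(Z_i,\dots,Z_j)+\sum_{i\le k<j}\epsilon_k,\qquad D_{kl}=g_lg_k^{-1}-\mathbf 1 .$$
Let $\eta=c_0/\lambda$, where $c_0>0$ is sufficiently small in terms of $C_0$.

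**Claim.** If $\Phi(i,j)\le\eta^2$, then $\|D_{kl}\|\le1$ for $i\le k\le l\le j$, and $W(F_i,\dots,F_j)\le1$.

To prove the claim, work within $[i,j]$. Let $\omega(k,l)$ be the maximum of $\sum_r\|D_{k_rk_{r+1}}\|^2$ over increasing sequences in $[k,l]$. This function is superadditive. For $k<m<l$,
$$\|D_{kl}-D_{km}-D_{ml}\|=\|D_{ml}D_{km}\|\le\tfrac12\omega(k,l).$$

A partition of $[k,l]$ with $M$ interior points has an interior point $k_r$ with $\omega(k_{r-1},k_{r+1})\le2\omega(k,l)/M$. Removing that point changes $\sum_rD_{k_rk_{r+1}}$ by at most $\omega(k,l)/M$. Start from the finest partition and remove all interior points in this way. We obtain
$$\|D_{kl}-(F_l-F_k)\|\le\rho(k,l):=\lambda\omega(k,l)+C_0\sum_{k\le r<l}\epsilon_r . \tag{18}$$
The function $\rho$ is also superadditive.

If $Z=P$, then $\operatorname{dist}(P_k,P_l)\le\eta\le1$, and so
$$\|D_{kl}+D_{kl}^T+D_{kl}^TD_{kl}\|=e^{\operatorname{dist}(P_k,P_l)}-1\le2\operatorname{dist}(P_k,P_l).$$
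Since $F_l-F_k$ is symmetric, this and (18) give
$$\|F_l-F_k\|\le\operatorname{dist}(P_k,P_l)+2\rho(k,l).$$
Thus, for either choice of $Z$,
$$\|D_{kl}\|\le\operatorname{dist}(Z_k,Z_l)+3\rho(k,l).$$

Put $v_l=\omega(i,l)^{1/2}$. The truncation in $W(Z_i,\dots,Z_j)$ is inactive because $\eta<1$. Minkowski's inequality and superadditivity therefore give
$$v_l\le\eta+3\rho(i,l)\le2\eta+3\lambda v_l^2 . \tag{19}$$

We show by induction that $v_l\le4\eta$, starting from $v_i=0$. Suppose this holds for some $l<j$. Then, for $i\le k\le l$,
$$\|D_{k,l+1}-D_{kl}\|=\|D_{l,l+1}(\mathbf 1+D_{kl})\|\le4C_0\eta .$$
Hence $v_{l+1}\le4(1+C_0)\eta$, and so $3\lambda v_{l+1}\le\frac12$. Now (19) gives $v_{l+1}\le4\eta$.

It follows that $\|D_{kl}\|\le4\eta\le1$. By (18), $W(F_i,\dots,F_j)^{1/2}\le v_j+\rho(i,j)\le1$. This proves the claim.

Now set $i_0=0$, and let $i_{r+1}$ be the first $j>i_r$ with $\Phi(i_r,j)>\eta^2$, as long as one exists. This divides $\{0,\dots,N\}$ into blocks $[i_r,i_{r+1}-1]$ and a last block, and the claim applies to each. Since $\Phi$ is superadditive, the number $M$ of blocks satisfies
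$$M\le1+\eta^{-2}(W(Z)+\epsilon).$$

Take $Z=P$. In a sum defining $W(F)$, the terms inside each block contribute at most $1$, and fewer than $M$ terms cross between blocks. Thus $W(F)\le2M$, which is (16).

Take $Z=F$. Factor $g_lg_0^{-1}$ into products within blocks and single steps between blocks. The former have norm at most $2$. The latter have norm at most $1+2C_0$ unless $\epsilon_k=1$. This gives (17). ∎

## 6. Proof of Theorem 1

The first inequality in (6) is Lemma 7 with $\xi=0$. If $n=0$, then $R(\nu)=0$ and (5) follows from Lemma 9. Assume now that $n\ge1$, and put $K^*=\sup_{0<y\le\nu}K(y)$.

We apply Lemma 11 with $N=n-1$, the matrices $g_k$ of Section 4, and
$$F_k=b_k\sigma+\iota(S_k),\qquad \epsilon_k=\min\{1,\delta_k+(b_{k+1}-b_k)^2\}.$$
The matrix $g_{k+1}g_k^{-1}$ is $e^{(b_{k+1}-b_k)\sigma}$ times the left side of (13). So Lemma 10 verifies the hypotheses with an absolute constant $C_0$.

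We have $\operatorname{dist}(\Theta_0(I_k),\Theta_0(I_l))=2|b_k-b_l|$. Lemma 8 with $\xi=0$ therefore gives
$$W(b)\le C\lambda^2K^*,\qquad \epsilon\le K(\nu)+W(b)\le C\lambda^2K^*. \tag{20}$$

**Upper bound.** We have $W(F)\le2W(b)+2R(\nu)$. At most $\epsilon$ indices have $\epsilon_k=1$. For each of them, Lemma 9 and $|b_k|,|b_{k+1}|\le\lambda$ give
$$\log\|g_{k+1}g_k^{-1}\|\le C\lambda(1+\kappa_k).$$
Hence (17) and (20) yield
$$\max_l\log\|g_lg_0^{-1}\|\le C\big(1+\lambda^2R(\nu)+\lambda^4K^*\big).$$
Now $U(x_l)=\pm B_l^{-1}(g_lg_0^{-1})B_0$. Every $x\in[0,X]$ is reached from some $x_l$ with $l<n$ by crossing at most two cells. By Lemma 9, these additional factors contribute at most $C\lambda(1+K(\nu))$ to the logarithm of the norm. This proves (5).

**Lower bound.** By (10), (14), and Lemmas 8 and 7 with $\xi=\nu$,
$$W(P)\le3W\big((\Theta_\nu(I_k))_{k<n}\big)+C\sum_{k<n}\min\{1,\delta_k\}\le C\lambda^2\widetilde\Gamma(\nu).$$
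Lemma 7 also gives $K^*\le C\widetilde\Gamma(\nu)$. By (16) and (20),
$$W(F)\le C\big(1+\lambda^4\widetilde\Gamma(\nu)\big).$$
Finally,
$$R(\nu)\le1+W(S_0,\dots,S_{n-1})\le1+8W(F)+8W(b).$$
This proves (6). ∎

## 7. Proof of Theorem 2

Inequality (5) gives $\operatorname{ord}\Gamma\le\theta\le1$. If $\operatorname{ord}\Gamma<\vartheta<1$, then $\widetilde\Gamma(\nu)=O(\nu^\vartheta)$, and (6) gives $\theta\le\vartheta$. Hence $\operatorname{ord}\Gamma=\theta$.

**(i)** Let $w_0(t,\nu)$ be the scalar solution with data $(1,0)$ at time $0$. Let $w_1(t,t',\nu)$ be the scalar solution with data $(0,1)$ at time $t'$, extended by zero for $t<t'$. Since $\|U^{-1}\|=\|U\|$, these functions and their Lipschitz constants in $t$ are at most
$$C_T(1+\nu)e^{2\Gamma(\nu)}. \tag{21}$$
We have $\Gamma(\nu)=o(\nu^{1/s})$. For $s=1$ this is Lemma 6, and otherwise it follows from $\operatorname{ord}\Gamma<1/s$. By the spectral theorem,
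$$u(t)=w_0(t,\sqrt{\mathcal L})u_0+w_1(t,0,\sqrt{\mathcal L})u_1+\int_0^Tw_1(t,t',\sqrt{\mathcal L})f(t')\,dt' \tag{22}$$
solves (2) and has the stated properties.

For uniqueness, apply the projection $1_{[0,M]}(\mathcal L)$ to a solution with zero data, obtaining a function $v$. If $v=0$ on $[0,t_0]$, then (2) gives
$$\sup_{[t_0,t_0+h]}\|v\|\le hMX\sup_{[t_0,t_0+h]}\|v\|.$$
Taking steps of length $h<1/(MX)$ shows that $v=0$. Since $M$ is arbitrary, the solution vanishes.

**(ii)** Let $\Sigma$ be the spectrum of $\sqrt{\mathcal L}$, put $\Gamma(0)=0$, and fix $1/s<\vartheta<\theta$. We first show that a bound
$$\Gamma(\nu)\le A(1+\nu^\vartheta)\qquad(\nu\in\Sigma) \tag{23}$$
is impossible.

Choose $\nu_j\in\Sigma\cup(-\Sigma)$ with $|\nu_j-3Dj|\le D$ for $j\in\mathbb Z$. This sequence is separated, and every real number is within $5D/2$ of it. By (E3) and then (E2), every entire $\phi$ of type at most $1/(5D)$ satisfies
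$$\sup_{\mathbb R}|\phi|\le2\sup_j|\phi(\nu_j)|. \tag{24}$$

Assume (23). Choose an entire function $\chi$ of type at most $1/(10D)$ with $\chi(0)=1$ and $|\chi(\zeta)|\le Ce^{-2A|\zeta|^\vartheta}$ on $\mathbb R$. The Fourier transform of a suitably supported Gevrey bump of order in $(1,1/\vartheta)$ has these properties.

Divide $[0,X]$ into finitely many intervals, on each of which $\int\sqrt{pq}\le1/(10D)$. For $x'\le x$ in one such interval, apply (24) to the entries of
$$\chi(z-\nu)\,U(x,z)U(x',z)^{-1}.$$
Lemma 6 shows that their type is admissible. Using $|\nu_j|^\vartheta\le\nu^\vartheta+|\nu_j-\nu|^\vartheta$, we get
$$\|U(x,\nu)U(x',\nu)^{-1}\|\le Ce^{2A\nu^\vartheta}\qquad\text{for all }\nu>0.$$
Multiplying these bounds gives $\operatorname{ord}\Gamma\le\vartheta$, a contradiction.

So there are $\xi_j\in\Sigma$ with $\xi_j\to\infty$ and $\Gamma(\xi_j)/\xi_j^\vartheta\to\infty$. Scalar solutions satisfy $|w'|\le|w'(0)|+\nu^2X\sup|w|$. After passing to a subsequence, one fixed function $w\in\{w_0(\cdot,\cdot),\,w_1(\cdot,0,\cdot)\}$ therefore satisfies
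$$|w(t_j^*,\nu)|>e^{2\xi_j^\vartheta}$$
at $\nu=\xi_j$, for some $t_j^*\in[0,T]$. By continuity, this also holds on pairwise disjoint neighbourhoods $O_j$ of $\xi_j$ of length at most $1$.

Choose a unit vector $e_j$ in the spectral subspace of $\sqrt{\mathcal L}$ for $O_j$. Take $\sum_je^{-\xi_j^\vartheta}e_j\in\gamma^{(s)}$ as the datum corresponding to $w$, and $0$ as the other datum. For every $r$,
$$\|u(t_j^*)\|_{E_{s,r}}\ge\exp\big(\xi_j^\vartheta-|r|(\xi_j+1)^{1/s}\big)\longrightarrow\infty .$$

**(iii)** Put $a_\varepsilon=\mu*\psi_\varepsilon$. Since $\mu$ has no atoms at the endpoints, $a_\varepsilon dt\to\mu$ weakly on $[0,T]$. Jensen's inequality gives $\sqrt{a_\varepsilon}\ge\sqrt a*\psi_\varepsilon$, so
$$\liminf_{\varepsilon\to0}\int_0^T\sqrt{a_\varepsilon}\,dt\ge L.$$
Apply (8) to $a_\varepsilon$ with a fixed $c$ for which $\mathcal A(c)$ is close to $L$. For all small $\varepsilon$ we obtain
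$$\Gamma_\varepsilon(\nu)\le C_c+(r-r')\nu/4 .$$
By (21), the contribution of frequencies $\nu>M$ to (22) tends to zero in $C([0,T];E_{1,r'})$ as $M\to\infty$, uniformly for small $\varepsilon$.

For $\nu\le M$, the regularized scalar solutions are uniformly bounded and uniformly Lipschitz. They satisfy
$$w(t)=\phi(t)-\nu^2\int_0^T(t-t'')_+\,w(t'')a_\varepsilon(t'')\,dt'',$$
with $\phi(t)=1$ or $\phi(t)=(t-t')_+$. Take any sequence $\varepsilon\to0$ along which the parameters $(t',\nu)$ converge. By Arzelà–Ascoli and weak convergence, a subsequence of these solutions converges uniformly to a solution of the limiting equation, and that solution is unique.

Thus the multipliers in (22) converge uniformly for $t,t'\in[0,T]$ and $\nu\le M$. This proves (iii). ∎

## 8. Proofs of the corollaries

### Corollary 3

(a) By the triangle inequality, (14) and Cauchy–Schwarz,
$$R(\nu)\le\sum_{k<n}\min\{1,|S_{k+1}-S_k|\}\le C\sum_{k<n}\min\{1,\delta_k\}^{1/2}\le C\sqrt{nK(\nu)}. \tag{25}$$
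Since $n\le\nu X$, the claim follows.

(b) Write $\langle\cdot\rangle_I$ for the mean over $I$. Then
$$\int_I(c-\langle c\rangle_I)^2dt=\big(\langle c^2\rangle_I^{1/2}+\langle c\rangle_I\big)\Delta(I). \tag{26}$$
Take $\nu=1/(2Ah)$ and $Q_j=[jh,(j+2)h)\cap[0,T]$. Both $\nu\tau(Q_j)$ and $\nu\Delta(Q_j)$ are at most $1$. The intervals with $j$ of a fixed parity are disjoint. Therefore
$$\int_0^{T-h}|c(t+h)-c(t)|^2dt\le2\sum_j\int_{Q_j}(c-\langle c\rangle_{Q_j})^2dt\le4A\sum_j\Delta(Q_j)\le16A^2hK(\nu).$$
Now use (6) and the monotonicity of $\widetilde\Gamma$. The regularity assertions follow from the description of $H^r$ and $B^r_{2,\infty}$ by differences.

(c) Necessity follows from (b), because $a=c^2$ with $c$ bounded.

Sufficiency is the classical energy argument. We may assume $r<1/2$ and extend $a$ by zero to an element of $H^r(\mathbb R)$. For $0<h\le1$, use the real-frequency form of (7) with $c^2=a*\psi_h+h^r$. Then $C_c\le C/h$ and $\int_0^T|c-a/c|\le Ch^{r/2}$. Taking $h=\nu^{-2/(2+r)}$ gives $\theta\le2/(2+r)<1$. ∎

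### Corollary 4

The support of $m$ is covered by $O(h^{-d})$ closed grid intervals $Q$ of length $h$, each with $m(Q)\le Ch^d$. In particular $m$ is singular, so adding it does not change $\tau$ or $R$.

Put $h=\nu^{-2/(1+d)}$. Write $K$ and $K^{\rm ac}$ for the roughness of $a\,dt+m$ and of $a\,dt$. Subadditivity of the square root gives
$$K^{\rm ac}(\nu)\le K(\nu)\le K^{\rm ac}(\nu)+\sup\sum_j\min\{1,\nu\sqrt{|I_j|m(I_j)}\},$$
where the supremum is over disjoint intervals.

Only $O(h^{-d})$ of the $I_j$ contain an endpoint of some $Q$. Every other $I_j$ with $m(I_j)>0$ lies inside one $Q$. By Cauchy–Schwarz, the intervals inside a given $Q$ contribute at most $\nu\sqrt{hm(Q)}\le C$. So $K\le K^{\rm ac}+Ch^{-d}$.

Conversely, a maximal $3h$-separated subset of $\operatorname{supp}m$ has $\asymp h^{-d}$ points. The intervals $I_j\subset[0,T]$ of radius $h$ about these points are disjoint and satisfy $\nu\sqrt{|I_j|m(I_j)}\ge c_1>0$. Their total length tends to zero as $\nu\to\infty$, so
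$$\nu\sum_j\tau(I_j)\le C\nu h^{(1-d)/2}\Big(\int_{\bigcup I_j}a\Big)^{1/2}=o(h^{-d}).$$
For large $\nu$, at least half of the intervals therefore satisfy $\nu\tau(I_j)\le\min\{\pi,c_1/2\}$. Hence $K(\nu)\gtrsim h^{-d}=\nu^{2d/(1+d)}$, which proves the formula.

A constant coefficient has $K=R=0$, and the Cantor measure has $d=\log2/\log3$. This gives the last assertion. ∎

### Corollary 5

In both cases the parameter $\tau$ equals $\int_0^t\sqrt a$. Since $\sqrt a$ is positive and $C^\alpha$, (26) gives $\Delta(I)\le C|I|^{1+2\alpha}$. Thus $K(\nu)\le C\nu^{1-2\alpha}$, and (25) gives $R(\nu)\le C\nu^{1-\alpha}$.

**The linear case.** Take $2\nu=2^j$ in (4). The terms of $\beta$ with index greater than $j$ integrate to zero over every cell. The terms with smaller index contribute $O(1)$ to $S_k$ in total. Hence
$$S_k=\tfrac\pi2\,k\,2^{-j\alpha}+O(1),\qquad 0\le k\le2^j.$$
Using indices spaced by a large constant times $2^{j\alpha}$, we get $R(\nu)\gtrsim\nu^{1-\alpha}$ for large $j$. Therefore $\theta=1-\alpha$.

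**The quadratic case.** Here $\frac12\le\varphi'\le\frac32$. Let $V_2$ be the square root of the untruncated quadratic variation. It is a seminorm, it is subadditive under splitting the interval, and $V_2^2\le\operatorname{osc}\cdot\operatorname{Var}$, where $\operatorname{Var}$ is total variation.

For $M=2^j$, we estimate $V_2$ on the grid $\nu\tau\in\pi\mathbb Z$ for the function
$$S^M(\tau)=\nu M^{-\alpha}\int_0^\tau e^{2i\nu x}\cos(M\varphi(x))\,dx.$$
The phases $2\nu x\pm M\varphi(x)$ have monotone derivatives, so the first-derivative test for oscillatory integrals applies. There are three ranges.

- If $M\ge8\nu$, these derivatives have modulus at least $M/4$. Thus $\operatorname{osc}S^M\lesssim\nu M^{-1-\alpha}$ and $\operatorname{Var}S^M\lesssim\nu M^{-\alpha}$. Hence $V_2(S^M)\lesssim\nu M^{-1/2-\alpha}$.

- If $M\le\nu$, the derivatives have modulus at least $\nu/2$. Integration by parts shows that, on the grid and up to an additive constant,
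$$2iS^M=M^{-\alpha}\cos(M\varphi)+M^{1-\alpha}\int_0^\tau e^{2i\nu x}\varphi'\sin(M\varphi)\,dx.$$
Each term has oscillation $O(M^{-\alpha})$ and variation $O(M^{1-\alpha})$. Hence $V_2(S^M)\lesssim M^{1/2-\alpha}$.

- If $\nu<M<8\nu$, each phase has derivative $\pm\frac M{2\pi}(x-x_\pm)$ with $x_\pm=O(1)$. Split $[0,2\pi]$ into $O(\log\nu)$ intervals on which either $|x-x_\pm|\le\nu^{-1/2}$, or $|x-x_\pm|\asymp\rho$ for a dyadic $\rho\ge\nu^{-1/2}$. On each interval, the primitive of the exponential satisfies $\operatorname{osc}\cdot\operatorname{Var}\lesssim1/\nu$. Hence $V_2(S^M)\lesssim\nu^{1/2-\alpha}\log\nu$.

Summing over $M$ gives $R(\nu)\lesssim\nu^{\max\{0,1-2\alpha\}}\log^2\nu$. Thus $\theta\le\max\{0,1-2\alpha\}$.

Finally let $\alpha<1/2$, with either choice of $\varphi$, and suppose that $\operatorname{ord}K<1-2\alpha$. The proof of Corollary 3(b) then gives $\sqrt a\in H^r$ for some $\alpha<r<1/2$. This space is preserved by Lipschitz functions and by bi-Lipschitz changes of variable, so $\beta\in H^r(0,2\pi)$. This is false, because $\sum_j2^{2j(r-\alpha)}=\infty$.

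So $\operatorname{ord}K=1-2\alpha$ in both cases. This completes the proof and establishes the optimality statements made after the corollary. ∎

## References

[BD] R. Bessonov, S. Denisov, *De Branges canonical systems with finite logarithmic integral*, Anal. PDE 14 (2021); arXiv:1903.05622.

[Bo] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[CDS] F. Colombini, E. De Giorgi, S. Spagnolo, *Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps*, Ann. Scuola Norm. Sup. Pisa (4) 6 (1979), 511–559.

[CJS] F. Colombini, E. Jannelli, S. Spagnolo, *Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time*, Ann. Scuola Norm. Sup. Pisa (4) 10 (1983), 291–312.

[DGL] M. Discacciati, C. Garetto, C. Loizou, *Inhomogeneous wave equation with t-dependent singular coefficients*, arXiv:2111.11149.

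[DHO] H. Deguchi, G. Hörmann, M. Oberguggenberger, *The wave equation with a discontinuous coefficient depending on time only: generalized solutions and propagation of singularities*, arXiv:1202.1134.

[DS] R. J. Duffin, A. C. Schaeffer, *Power series with bounded coefficients*, Amer. J. Math. 67 (1945), 141–154.

[GG1] M. Ghisi, M. Gobbino, *Residual pathologies*, arXiv:1908.09496.

[GG2] M. Ghisi, M. Gobbino, *Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers*, arXiv:2608.24286.

[GR] C. Garetto, M. Ruzhansky, *Hyperbolic second order equations with non-regular time dependent coefficients*, Arch. Ration. Mech. Anal. 217 (2015); arXiv:1312.7704.

[KK] I. S. Kac, M. G. Krein, *On the spectral functions of the string*, Amer. Math. Soc. Transl. (2) 103 (1974), 19–102.

[Ly] T. Lyons, *Differential equations driven by rough signals (I): an extension of an inequality of L. C. Young*, Math. Res. Lett. 1 (1994), 451–464.

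[OSTTW] R. Oberlin, A. Seeger, T. Tao, C. Thiele, J. Wright, *A variation norm Carleson theorem*, J. Eur. Math. Soc. 14 (2012), 421–464.

[RT] M. Ruzhansky, N. Tokmagambetov, *Wave equation for operators with discrete spectrum and irregular propagation speed*, Arch. Ration. Mech. Anal. 226 (2017); arXiv:1705.01418.

[Ta] S. Tarama, *Energy estimate for wave equations with coefficients in some Besov type class*, Electron. J. Differential Equations 2007, No. 85.
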